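\documentclass[11pt,reqno]{amsart}
\usepackage{geometry,amssymb,amsmath,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\TV}{\mathsf{TV}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sD}{\mathsf{D}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\spt}{spt}

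\begin{document}
\title[The Reliability Function of Channel Resolvability]{The Reliability Function of Channel Resolvability via Covering Entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Channel resolvability asks how well a codebook of given size can imitate the output of a channel under an arbitrary input law. For the Gaussian channel, this means approximating a Gaussian-smoothed measure by one with $n$ components when the dimension is proportional to $\log n$. The rate needed for the total variation error to vanish has been known since the work of Han and Verd\'u, but the best exponent of decay has not. We determine this exponent for every discrete memoryless channel and for the power-constrained Gaussian channel, at low and high rates alike. It is the Legendre transform of a single-letter function $\Lambda(\theta)$, given by a R\'enyi capacity for $\theta\le 1/2$ and by a Schatten norm of the channel for $\theta>1/2$. The ranges $\theta\le1/2$, $\theta\le 1$ and $\theta<\infty$ yield the exponents of the empirical measure, the best equally weighted codebook and the best weighted codebook, respectively. Random coding is thus optimal up to a critical rate and strictly suboptimal above it. The same function gives the exact exponential growth in dimension of the covering entropy of Gaussian-smoothed bounded functions, and the strong converse exponent of identification. As an application, every channel code can be partitioned into a wiretap code whose leakage decays with the exponent of the best equally weighted codebook.
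\end{abstract}
\maketitle

\section{Introduction}
Let $\hat\mu_n$ be the empirical measure of $n$ samples from a law $\mu$ on a ball in $\RR^d$, and let $\gamma_\sigma=N(0,\sigma^2I_d)$. In statistics, $\hat\mu_n*\gamma_\sigma$ is the basis of smoothed plug-in estimators. In information theory, it is the output of a Gaussian channel driven by a random codebook with $n$ codewords of length $d$. Its closeness to $\mu*\gamma_\sigma$, known as soft covering, is what hides a message from an eavesdropper.

Sreekumar and Kato \cite{SK} proved deviation inequalities for R\'enyi divergences of such measures, uniformly in $\mu$. Their method combines a variational expression with a bound on the covering entropy of a Gaussian-smoothed function class. The resulting prefactors exceed $d^{3d}$, so the inequalities do not reach the regime $n=e^{dR}$ of coding theory. They ask for a sharper account of the dependence on dimension, and point to covering entropy as the place to improve.

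We solve the underlying approximation problem in total variation, exactly on the exponential scale. We find the covering entropy of the smoothed bounded class and the worst-case error of the empirical measure. We also find the worst-case error of the \emph{best} codebook, whose exponent is the reliability function of channel resolvability. The method applies equally to all discrete memoryless channels.

\subsection{Approximation of channel outputs}
Given $d$ uses of a memoryless channel $W$ and any input law $\mu$, one seeks codewords $x_1,\dots,x_n$ for which $\frac1n\sum_lW_{x_l}$ is close to the output law $\mu W$. Han and Verd\'u \cite{HV} showed that the smallest rate $R=d^{-1}\log n$ at which the error can vanish for all $\mu$ is the capacity $C$. For $R>C$, sampling the codewords from $\mu$ gives an exponentially small error \cite{Hay}. The question is whether a designed codebook does better, and by how much.

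Two features of the problem make an exact answer possible. First, the codebooks of size $n$ can be described to exponential accuracy with about $n\,\mathrm{poly}(d)$ bits. A converse therefore follows from a packing of output laws with a slightly larger logarithmic size. Second, a designed codebook can match about $n$ linear statistics of $\mu$ exactly. This removes the leading singular directions of the channel from the error, and brings in Schatten norms. We show that the optimality conditions of one single-letter problem produce both the codebook and the packing.

\subsection{Contributions}
For a channel matrix $W$, set
\begin{equation}\label{eq:Lambda}
\Lambda(\theta):=\begin{cases}
\theta\,\min\limits_{\nu}\max\limits_x \sD_{\frac1{1-\theta}}(W_x\|\nu), & 0<\theta\le \frac12,\\[4pt]
\log\min\limits_{\nu}\max\limits_{P}\big\|\diag(P)^{\frac12}\,W\diag(\nu)^{-\frac12}\big\|_{S_{1/\theta}}, & \theta>\frac12.
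\end{cases}
\end{equation}
Here $P$ ranges over input laws, $\nu$ over output laws of full support, $\sD_\alpha$ is the R\'enyi divergence, and $\norm{\cdot}_{S_q}$ is the $\ell_q$ (quasi-)norm of the singular values. The Gaussian counterpart is explicit (Definition \ref{def:gauss}). We prove the following.
\begin{enumerate}[(i)]
\item The worst-case total variation error at rate $R$ decays with exponent
\begin{equation}\label{eq:E}
\sE_\vartheta(R):=\sup_{0<\theta\le\vartheta}\{\theta R-\Lambda(\theta)\},
\end{equation}
where $\vartheta=1/2$ for the empirical measure, $\vartheta=1$ for the best equally weighted codebook, and $\vartheta=\infty$ (meaning all finite $\theta$) for the best weighted codebook (Theorem \ref{Thm:main}).
\item At accuracy $e^{-dE}$, the covering entropy of the set of output laws and that of the smoothed bounded functions both grow like $e^{dR^\star(E)}$, where
\begin{equation}\label{eq:Rstar}
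R^\star(E):=\inf_{\theta>0}\frac{E+\Lambda(\theta)}{\theta}.
\end{equation}
This is also the largest identification rate at which the two error probabilities sum to at most $1-e^{-dE}$ (Theorem \ref{Thm:entropy}).
\item Any code can be split into bins of rate $R$ whose output laws all agree with exponent $\sE_1(R)$ (Proposition \ref{prop:wiretap}).
\end{enumerate}

\subsection{Related Work}
Soft covering originates with Wyner \cite{Wyner}. Hayashi \cite{Hay} gave achievable exponents for fixed and for worst-case inputs. Exact exponents of \emph{random} codebook ensembles are known in total variation \cite{YC}, in Kullback--Leibler divergence \cite{BTM} and in R\'enyi divergence \cite{YT}; see also \cite{Merhav}. The part $\theta\le1/2$ of \eqref{eq:E} is the worst-case form of these random-coding exponents, and its achievability is standard. Doubly exponential concentration for random codebooks appears in \cite{Cuff,YSP}.

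Less is known about optimal codebooks. A one-shot converse based on the information density is given in \cite{YSP}. The closest work is that of He, Pradhan and Winter \cite{HPW}, who fix a product target. They determine the strong converse exponent, show that random coding can be improved at high rates, and bound the error exponent of noisy channels from both sides. We treat the worst-case problem of \cite{HV,Hay}. To our knowledge its exponent was not known even for the binary symmetric channel, and the branch $\theta>1/2$ of \eqref{eq:Lambda} is new. For identification \cite{AD}, lower bounds on the strong converse exponent follow from \cite{Hay,Oohama}.

For Gaussian smoothing, bounds of the form $c^dn^{-1/2}$ on the error of the empirical measure are proved in \cite{GGNP}. Best approximation by finite mixtures on the line is studied in \cite{MWY}.

Several of our tools are classical. Counting codebooks to bound a packing is the link between resolvability and identification found in \cite{HV}. The relation between $n$-term approximation and the entropy of convex hulls is familiar from approximation theory \cite{Carl,Makovoz}. Our codebooks use rounding to the vertices of a polytope, as in discrepancy theory \cite{BF}; discrepancy is applied to kernel density estimates in \cite{PT}. The optimality conditions for $\theta>1/2$ resemble Lewis weights \cite{Lewis} and the equivalence theorems of optimal design \cite{Kiefer}.

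\section{Preliminaries}
\subsection{Notation}
Logarithms are natural. We write $\cP(\cA)$ for the probability measures on $\cA$, $\spt P$ for the support of $P$, $|\cdot|$ for the Euclidean norm, and $\BB_d(r)$ for the centered ball of radius $r$. For a signed measure $\xi$, $\xi(f)$ is the integral of $f$ and $\norm{\xi}_1:=\sup_{|f|\le1}\xi(f)$. The total variation distance is $\TV(\xi,\xi'):=\frac12\norm{\xi-\xi'}_1$. The covering number $N(\eta,\Theta)$ is the least number of closed balls of radius $\eta$ that cover $\Theta$. It is taken in $\TV$ for measures and in the supremum norm for functions. The constant $K_\theta$ depends only on $\theta$, and $K$ depends only on the channel. Both may change from line to line.

\subsection{Definitions}
\begin{definition}[Channels]
We consider two kinds of channel $W=(W_x)_{x\in\cX}$ with output alphabet $\cY$ and cost function $c$.
\begin{enumerate}[(a)]
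\item A finite channel is a stochastic matrix with at least two rows, and $c\equiv0$. Without loss of generality, its rows are distinct and no column is zero.
\item The Gaussian channel with signal-to-noise ratio $S>0$ has $\cX=\cY=\RR$, $W_x=N(x,1)$ and $c(x)=x^2-S$.
\end{enumerate}
For $x\in\cX^d$, let $W_x:=\bigotimes_kW_{x_k}$ and $c(x):=\sum_kc(x_k)$. The admissible inputs are $\cA_d:=\{x\in\cX^d:c(x)\le0\}$, and $\mu W:=\int W_x\,\mu(dx)$.
\end{definition}
After rescaling, case (b) describes $\mu*\gamma_\sigma$ for $\mu\in\cP(\BB_d(r))$, with $S=r^2/(d\sigma^2)$.

\begin{definition}[Approximation errors]
With suprema over $\mu\in\cP(\cA_d)$, let
\begin{align*}
\Delta_{1/2}(d,n)&:=\sup_\mu\,\EE\,\TV(\hat\mu_nW,\mu W),\\
\Delta_1(d,n)&:=\sup_\mu\ \inf_{x_1,\dots,x_n\in\cA_d}\TV\Big(\frac1n\sum_{l=1}^nW_{x_l},\mu W\Big),\\
\Delta_\infty(d,n)&:=\sup_\mu\ \inf_{\pi\in\cP(\cA_d):\,|\spt\pi|\le n}\TV(\pi W,\mu W).
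\end{align*}
\end{definition}
Clearly $\Delta_\infty\le\Delta_1\le\Delta_{1/2}$. The resolvability error of \cite{HV} is $\Delta_1$.

\begin{definition}[$\Lambda$ for the Gaussian channel]\label{def:gauss}
For $0<\theta\le1/2$, let $v>1$ solve $(v-1)(v-\theta)=Sv$, and set
\[
\Lambda(\theta):=\frac12\log v-\frac{1-\theta}2\log\frac{v-\theta}{1-\theta}+\frac{\theta S}{2(v-\theta)}.
\]
For $\theta>1/2$, let $b>0$ solve
\begin{equation}\label{eq:b}
2S\sinh b\,(\sinh b+\kappa\cosh b)=\kappa^2,\qquad\text{where }\kappa:=\coth\frac b{2\theta}.
\end{equation}
Put $v:=(1+\kappa\coth b)/2$ and
\[
\Lambda(\theta):=\frac14\log\frac vS+\frac{v-1-S}2-\theta\log\Big(2\sinh\frac b{2\theta}\Big).
\]
\end{definition}
The left side of \eqref{eq:b} divided by $\kappa^2$ increases from $0$ to $\infty$ with $b$, so $b$ exists and is unique.

\begin{definition}[Identification code, see \cite{AD}]
An identification code of size $N$ consists of input laws $Q_1,\dots,Q_N\in\cP(\cA_d)$ and randomized tests $T_1,\dots,T_N:\cY^d\to[0,1]$. Its advantage is
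\[
\min_jQ_jW(T_j)-\max_{j\ne k}Q_kW(T_j),
\]
which is one minus the sum of its two error probabilities. Let $N_{\rm id}(d,\eta)$ be the largest size of a code with advantage at least $\eta$.
\end{definition}

\section{Main Results}
Throughout, $W$ is a finite or Gaussian channel. Put $R_\infty:=\log\rank W$ in the first case and $R_\infty:=\infty$ in the second.

\subsection{The Reliability Function}
\begin{theorem}[Exact exponents]\label{Thm:main}
Let $\vartheta\in\{1/2,1,\infty\}$.
\begin{enumerate}[(i)]
\item For all $d,n\ge1$ and all finite $\theta\in(0,\vartheta]$,
\begin{equation}\label{eq:upper}
\Delta_\vartheta(d,n)\le K_\theta\log(2n)\,n^{-\theta}e^{d\Lambda(\theta)}.
\end{equation}
\item For every $R>0$, with $R\neq R_\infty$ if $\vartheta=\infty$,
\[
\lim_{d\to\infty}-\frac1d\log\Delta_\vartheta\big(d,\lceil e^{dR}\rceil\big)=\sE_\vartheta(R).
\]
\end{enumerate}
\end{theorem}
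The proof is in Section \ref{Sec:main-proof}. Its starting point is a \emph{certificate}, which records the optimality conditions of \eqref{eq:Lambda}. The condition on the input side bounds every $W_x$ in a suitable norm, and this gives (i). The condition on the output side gives bounded test functions, which separate doubly exponentially many output laws and so give the converse.

The one excluded rate is where $\sE_\infty$ jumps to infinity. At that rate $\Delta_\infty=0$ by Carath\'eodory's theorem.

\begin{remark}[When random coding is optimal]\label{rem:crit}
The function $\Lambda$ is convex (Remark \ref{rem:value}), and $\Lambda(\theta)/\theta\to C$ as $\theta\downarrow0$. Hence the exponents are positive exactly when $R>C$. Let $R_{\rm cr}$ be the right derivative of $\Lambda$ at $1/2$. The three functions $\sE_\vartheta$ coincide for $R\le R_{\rm cr}$, while $\sE_1(R)>\sE_{1/2}(R)$ for $R>R_{\rm cr}$.
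\end{remark}

\begin{remark}[Binary symmetric channel]
Let the crossover probability be $p\in(0,1/2)$, and put $\rho=1-2p$. Uniform $P$ and $\nu$ give certificates, so $\Lambda(\theta)=\theta\log(1+\rho^{1/\theta})$ for $\theta\ge1/2$. Let $\mathsf h$ be the binary entropy function on $[0,1/2]$ and $\mathsf d$ the binary divergence. Set $R_1=\log2-\mathsf h\big(\frac{p^2}{p^2+(1-p)^2}\big)$. Then $R_{\rm cr}=\mathsf h\big(\frac{\rho^2}{1+\rho^2}\big)$ and
\[
\sE_\infty(R)=\begin{cases}
\mathsf d\big(\mathsf h^{-1}(\log2-R)\,\big\|\,p\big), & C\le R\le R_1,\\
\frac12\big(R-\log(1+\rho^2)\big), & R_1\le R\le R_{\rm cr},\\
\mathsf h^{-1}(R)\log(1/\rho), & R_{\rm cr}\le R<\log2.
\end{cases}
\]
The exponent $\sE_1$ follows this curve up to $R=\mathsf h(\frac\rho{1+\rho})$, and equals $R-\log(1+\rho)$ afterwards.
\end{remark}

The case $\vartheta=1/2$ yields a deviation inequality for the smoothed plug-in estimator.
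\begin{cor}[Smoothed empirical measure]\label{cor:dev}
Let $\mu\in\cP(\BB_d(r))$, $S=r^2/(d\sigma^2)$, $0<\theta\le1/2$ and $z\ge0$. Put $\delta:=n^{-\theta}e^{d\Lambda(\theta)}+z$. With probability at least $1-e^{-2nz^2}$, we have $\TV(\hat\mu_n*\gamma_\sigma,\mu*\gamma_\sigma)\le\delta$ and, for all $\beta\in(0,1)$ and $\nu\in\cP(\RR^d)$,
\[
\big|e^{(\beta-1)\sD_\beta(\hat\mu_n*\gamma_\sigma\|\nu*\gamma_\sigma)}-e^{(\beta-1)\sD_\beta(\mu*\gamma_\sigma\|\nu*\gamma_\sigma)}\big|\le(2\delta)^\beta.
\]
\end{cor}
For $n=e^{dR}$ with any $R>\frac12\log(1+S)$, the error is exponentially small outside an event of doubly exponentially small probability. By Theorem \ref{Thm:main}, the total variation exponent obtained by optimizing $\theta$ cannot be improved.

\subsection{Covering Entropy and Identification}
Consider the output laws and the smoothed bounded functions on $\cA_d$,
\[
\cO_d:=\{\mu W:\mu\in\cP(\cA_d)\}\qquad\text{and}\qquad\cF_d:=\{x\mapsto W_x(f):|f|\le1\}.
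\]
For the Gaussian channel, $\cO_d$ consists of the Gaussian location mixtures with means in a ball. The class $\cF_d$ is the bounded case of the one in \cite[Lemma 3]{SK}, where the entropy bound carries a prefactor of order $d^{6d}$.

\begin{theorem}[Exact entropy exponents]\label{Thm:entropy}
For every $E>0$, each of the three quantities
\[
\frac1d\log\log N(e^{-dE},\cO_d),\qquad\frac1d\log\log N(e^{-dE},\cF_d),\qquad\frac1d\log\log N_{\rm id}(d,e^{-dE})
\]
converges to $R^\star(E)$ as $d\to\infty$.
\end{theorem}
The proof is in Section \ref{Sec:entropy-proof}. The packing built for Theorem \ref{Thm:main} gives all three lower bounds at once. The last statement says that $\sE_\infty$ is the strong converse exponent of identification.

\subsection{Application: Wiretap Codes}
Let $W$ be the channel to an eavesdropper. A channel code becomes a wiretap code once it is split into bins: the message selects a bin, and a uniformly chosen codeword of that bin is sent.
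\begin{prop}[Partitioning a code]\label{prop:wiretap}
Let $0<\theta\le1$. Every list of $2^kn$ admissible codewords can be split into $2^k$ bins of size $n$ so that the average of $W_x$ over each bin is within total variation distance $K_\theta\log(2n)\,n^{-\theta}e^{d\Lambda(\theta)}$ of its average over the whole list.
\end{prop}
The bound holds for every message, so the code is semantically secure (see \cite{YSP}). The maximal error probability of the legitimate receiver does not increase. Thus, on a Gaussian wiretap channel with a per-codeword power constraint, giving up rate $R$ from any code buys the leakage exponent $\sE_1(R)$. For $R>R_{\rm cr}$, this exceeds the exponent $\sE_{1/2}(R)$ that sampling guarantees.

\section{Proofs}
We begin with the object on which all the proofs rest.
\begin{definition}[Certificate]\label{def:cert}
A certificate of order $\theta>0$ and value $\Lambda$ consists of an input law $P$ with $P(c)=0$, an output law $\nu$ and a number $\lambda\ge0$. In the Gaussian case, $P$ and $\nu$ are centered Gaussians. Writing $h_x:=dW_x/d\nu$ and $m:=e^{-\lambda c}P$, we require the following for all $x\in\cX$ and $y\in\cY$.
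\begin{enumerate}[(a)]
\item If $\theta\le1/2$, then with $\alpha:=1/(1-\theta)\in(1,2]$,
\begin{equation}\label{eq:certlow}
\int h_x^\alpha\,d\nu\le e^{\alpha\Lambda+\lambda c(x)},\qquad\int h_{x'}(y)^\alpha\,m(dx')=e^{\alpha\Lambda}.
\end{equation}
\item If $\theta>1/2$, there are a finite or geometric probability vector $(p_i)$ with positive entries and orthonormal systems $(\phi_i)$ in $L^2(m)$ and $(\psi_i)$ in $L^2(\nu)$ such that $h_x=e^\Lambda\sum_ip_i^\theta\phi_i(x)\psi_i$ and
\begin{equation}\label{eq:certhigh}
\sum_ip_i\phi_i(x)^2\le e^{\lambda c(x)},\qquad\sum_ip_i\psi_i(y)^2=1.
\end{equation}
\end{enumerate}
In both cases, the inequality must be an equality for $x\in\spt P$.
\end{definition}

\begin{lemma}[Existence of certificates]\label{lem:cert}
For every $\theta>0$ there is a certificate of order $\theta$ and value $\Lambda(\theta)$. Moreover, $\Lambda(\theta)/\theta\to R_\infty$ as $\theta\to\infty$.
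\end{lemma}
Section \ref{Sec:lemmas} contains the proofs of this lemma and of those below. In dimension $d$ we take tensor products and keep the same letters, so that $i$ is a multi-index and $\nu$, $P$, $m$ are product measures. Since $\lambda\geq 0$, every $x\in\cA_d$ satisfies
\begin{gather}
\norm{h_x}_{L^\alpha(\nu)}\le e^{d\Lambda}\qquad(\theta\le1/2),\label{eq:low}\\
h_x=e^{d\Lambda}\sum_ip_i^\theta\phi_i(x)\psi_i,\qquad\sum_ip_i\phi_i(x)^2\le1\qquad(\theta>1/2).\label{eq:high}
\end{gather}
In the second case $\norm{h_x}_{L^2(\nu)}\le e^{d\Lambda}$. Some admissible $h_x$ is non-constant, so $\Lambda>0$ in both cases.

\subsection{Proof of Theorem \ref{Thm:main}}\label{Sec:main-proof}
\textbf{Part (i).} Let $\theta\le1/2$. For $x_1,\dots,x_n\in\cA_d$ and independent uniform signs $\varepsilon_l$, \eqref{eq:low} gives
\begin{equation}\label{eq:type}
\EE\Big\|\sum_l\varepsilon_lW_{x_l}\Big\|_1\le\int\Big(\sum_lh_{x_l}^2\Big)^{\frac12}d\nu\le\Big(\sum_l\int h_{x_l}^\alpha\,d\nu\Big)^{\frac1\alpha}\le n^{1-\theta}e^{d\Lambda}.
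\end{equation}
By symmetrization,
\begin{equation}\label{eq:iid}
\Delta_{1/2}(d,n)\le n^{-\theta}e^{d\Lambda},
\end{equation}
which proves \eqref{eq:upper} for $\theta\le1/2$ and all three values of $\vartheta$. For larger $\theta$ we use the next lemma.

\begin{lemma}[A subspace with small output]\label{lem:subspace}
Let $\theta>1/2$, $M\ge8$ and $x_1,\dots,x_M\in\cA_d$. There is a subspace $V\subseteq\RR^M$ with $\dim V\ge M/2$ such that every $u\in V$ satisfies
\[
\sum_lu_l=0\qquad\text{and}\qquad\Big\|\sum_lu_lW_{x_l}\Big\|_1\le16^\theta M^{\frac12-\theta}e^{d\Lambda}|u|.
\]
\end{lemma}
We will use the following fact: at a vertex of the intersection of $V$ with a box, at least $\dim V$ coordinates lie at an endpoint of their interval. We may assume that $\mu$ is finitely supported, because $\norm{W_x-W_{x'}}_1\le|x-x'|$ in the Gaussian case.

\emph{Equal weights, $1/2<\theta\le1$.} Let $z$ be a non-negative vector with sum $n$, indexed by a finite list of admissible inputs $x_l$. We claim that each entry can be rounded up or down to give an integer vector $z'$ with sum $n$ and
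\begin{equation}\label{eq:round}
\Big\|\sum_l(z'_l-z_l)W_{x_l}\Big\|_1\le K_\theta\log(2n)\,n^{1-\theta}e^{d\Lambda}.
\end{equation}
Suppose that $z$ has $M\ge8$ non-integer entries, and apply Lemma \ref{lem:subspace} to their inputs. Take a vertex $u$ of $\{u\in V:\lfloor z_l\rfloor\le z_l+u_l\le\lceil z_l\rceil\}$ and replace $z$ by $z+u$. At most $M/2$ non-integer entries remain. Since $\max_l|u_l|\le1$ and $\sum_l|u_l|\le2n$, we have $|u|^2\le\min\{M,2n\}$. The step therefore costs at most
\[
16^\theta e^{d\Lambda}M^{\frac12-\theta}\min\{M,2n\}^{\frac12}.
\]
Repeat until $M<8$. The steps with $M>2n$ are dominated by a geometric series with sum at most $K_\theta n^{1-\theta}e^{d\Lambda}$. There are at most $\log_2(4n)$ other steps, and each obeys the same bound. Rounding the last entries while keeping their sum costs at most $8$. This proves \eqref{eq:round}, and $z=n\mu$ gives \eqref{eq:upper} for $\vartheta=1$.

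\emph{Arbitrary weights, $\theta>1/2$.} We may assume $n\ge16$. Suppose that $\mu$ has $M'>n$ atoms. Its $M:=\lfloor M'/2\rfloor$ lightest atoms have weights $w_l\le1/M$. Apply Lemma \ref{lem:subspace} to them, and take a vertex $u$ of $\{u\in V:|u_l|\le w_l\}$. After changing the sign of $u$ if necessary, $u_l=-w_l$ for at least $M/4\ge M'/9$ indices. Adding $u$ to the weights removes these atoms. Since $|u|\le M^{-1/2}$, the cost is at most $16^\theta M^{-\theta}e^{d\Lambda}$. Repeat until at most $n$ atoms remain. The number of atoms decreases geometrically, so the total cost is at most $K_\theta n^{-\theta}e^{d\Lambda}$. This completes Part (i).

\medskip\noindent
\textbf{Part (ii).} By Part (i), the lower limit is at least $\sE_\vartheta(R)$. If $\vartheta=\infty$ and $R>R_\infty$, this is infinite by Lemma \ref{lem:cert}. It remains to prove the converse in the other cases.

\begin{definition}[Witness]
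A witness of type $(R,E)$ is a sequence, indexed by $d$, of laws $\mu\in\cP(\cA_d)$ and measurable functions $g:\cA_d\times\cY^d\to[-1,1]$ with the following properties. For independent $X,X'\sim\mu$ and $F(x',x):=W_{x'}(g(x,\cdot))$,
\begin{gather}
\sup_y\EE\,g(X,y)^2\le e^{-dR+o(d)},\label{eq:W1}\\
\EE F(X,X)\ge e^{-dE-o(d)},\qquad\EE F(X,X)^2\le e^{-2dE+o(d)},\label{eq:W2}\\
\EE F(X',X)^2\le e^{-dR-2dE+o(d)}.\label{eq:W3}
\end{gather}
\end{definition}
Thus $g(x,\cdot)$ responds to the input $x$ with strength $e^{-dE}$. About $e^{dR}$ such functions can be added with random signs before the sum becomes large or the responses interfere.

\begin{lemma}[Certificates give witnesses]\label{lem:witness}
The set $\cK$ of types of witnesses is convex. A certificate of order $\theta$ and value $\Lambda$ gives a point $(R_\theta,E_\theta)\in\cK$ with $\theta R_\theta-E_\theta=\Lambda$. For the certificates of Lemma \ref{lem:cert}, $R_\theta$ stays bounded as $\theta\downarrow0$.
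\end{lemma}

\begin{lemma}[Witnesses give packings]\label{lem:packing}
Let $(R,E)\in\cK$ with $R>0$. For large $d$, there are $N$ and $\eta$ with $\log N\ge e^{dR-o(d)}$ and $\eta\ge e^{-dE-o(d)}$, laws $Q_0,\dots,Q_N\in\cP(\cA_d)$, and functions $f_1,\dots,f_N:\cY^d\to[-1,1]$ such that
\begin{equation}\label{eq:packing}
(Q_j-Q_0)W(f_j)\ge2\eta,\qquad|(Q_k-Q_0)W(f_j)|\le\eta\qquad(1\le j\ne k\le N).
\end{equation}
In particular, $\TV(Q_jW,Q_kW)\ge\eta/2$ for $1\le j\ne k\le N$.
\end{lemma}

\begin{lemma}[Counting codebooks]\label{lem:count}
Fix $a>0$. The following bounds hold uniformly in $n$ and $t$.
\begin{enumerate}[(a)]
\item Let $\cO_d(n)$ be the set of laws $\pi W$, where $\pi\in\cP(\cA_d)$ has at most $n$ atoms. Then $\log N(e^{-ad},\cO_d(n))\le ne^{o(d)}$.
\item There is $x_0\in\cA_d$ such that the set $\cO_d(n,t)$ of laws $\frac1n\sum_{l=1}^nW_{x_l}$, $x_l\in\cA_d$, within distance $t$ of $W_{x_0}$ satisfies $\log N(e^{-ad},\cO_d(n,t))\le(1+tn)e^{o(d)}$.
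\end{enumerate}
\end{lemma}

\emph{Step 1: choice of a witness.} Fix $E>\sE_\vartheta(R)$, with $R<R_\infty$ if $\vartheta=\infty$. Let $\cK_0\subseteq\cK$ be the convex hull of the points $(R_\theta,E_\theta)$, $\theta>0$. Since $|F|\le1$, we have $E_\theta\ge0$, and so $R_\theta\ge\Lambda(\theta)/\theta>0$. Also $E_\theta+\Lambda(\theta)=\theta R_\theta\to0$ as $\theta\downarrow0$, so $E>0$. Define the open convex set
\[
U:=\begin{cases}\{(R',E'):E'+\vartheta(R-R')_+<E\}, & \vartheta<\infty,\\ \{(R',E'):R'>R,\ E'<E\}, & \vartheta=\infty.\end{cases}
\]
We claim that $\cK_0$ meets $U$. If not, there is $(a_1,a_2)\ne0$ with
\[
a_1R_\theta-a_2E_\theta\le\inf_{(R',E')\in U}(a_1R'-a_2E')\qquad\text{for all }\theta>0.
\]
Finiteness of the infimum forces $a_1,a_2\ge0$, and $a_1\le\vartheta a_2$ if $\vartheta<\infty$. The infimum then equals $a_1R-a_2E$. There are three cases.
\begin{itemize}
\item If $a_1=0$, then $E_\theta\ge E$ for all $\theta$. This contradicts $E_\theta\to0$.
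\item If $a_2=0$, then $\vartheta=\infty$ and $\Lambda(\theta)\le\theta R_\theta\le\theta R$ for all $\theta$. This contradicts $R<R_\infty$.
\item Otherwise, $\theta=a_1/a_2\le\vartheta$ gives $\Lambda(\theta)\le\theta R-E$. This contradicts $E>\sE_\vartheta(R)$.
\end{itemize}
Hence we may fix $(R',E')\in\cK_0\cap U$. Let $N,\eta,Q_j$ be given by Lemma \ref{lem:packing} for this type.

\emph{Step 2: arbitrary weights.} Let $0<R''<R'$ and $n''=\lceil e^{dR''}\rceil$. If $\Delta_\infty(d,n'')<\eta/8$, approximating each $Q_jW$ gives $N$ points of $\cO_d(n'')$ at mutual distances greater than $\eta/4$. For large $d$, this contradicts Lemma \ref{lem:count}(a). Therefore
\begin{equation}\label{eq:lowerw}
\Delta_\infty\big(d,\lceil e^{dR''}\rceil\big)\ge e^{-dE'-o(d)}\qquad(0<R''<R').
\end{equation}
For $\vartheta=\infty$, take $R''=R$. The upper limit in (ii) is then less than $E$.

For the two finite values of $\vartheta$, let $n=\lceil e^{dR}\rceil$, and choose $0<R''<\min\{R,R'\}$ with $E'+\vartheta(R-R'')<E$.

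\emph{Step 3: equal weights.} Put $t:=e^{-d(R-R'')}$ and $\mu_j:=(1-t)\delta_{x_0}+tQ_j$, with $x_0$ from Lemma \ref{lem:count}(b). The laws $\mu_jW$ are $t\eta/2$-separated and within distance $t$ of $W_{x_0}$. If $\Delta_1(d,n)<t\eta/8$, their approximants are $N$ points of $\cO_d(n,2t)$ at mutual distances greater than $t\eta/4$. Lemma \ref{lem:count}(b) then gives $\log N\le e^{dR''+o(d)}$, which is false for large $d$. Hence $\Delta_1(d,n)\ge t\eta/8\ge e^{-dE}$ for large $d$.

\emph{Step 4: the empirical measure.} Let $\xi_l$ be centered, independent and identically distributed real variables. By the Marcinkiewicz--Zygmund inequality, $\EE|\sum_{l\le n}\xi_l|$ and $\EE(\sum_{l\le n}\xi_l^2)^{1/2}$ agree up to universal factors. Splitting the sum into blocks of length $n''$ and applying Jensen's inequality to the Euclidean norm gives
\[
\EE\Big(\sum_{l\le n}\xi_l^2\Big)^{\frac12}\ge\lfloor n/n''\rfloor^{\frac12}\,\EE\Big(\sum_{l\le n''}\xi_l^2\Big)^{\frac12}.
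\]
Apply this to $\xi_l=h_{X_l}(y)-\EE h_{X_l}(y)$ with $X_l\sim\mu$, and integrate over $y$. For a universal $c_0>0$, we obtain
\[
\Delta_{1/2}(d,n)\ge c_0(n''/n)^{\frac12}\Delta_{1/2}(d,n'')\ge c_0(n''/n)^{\frac12}\Delta_\infty(d,n'').
\]
By \eqref{eq:lowerw}, this is at least $e^{-dE}$ for large $d$. Letting $E\downarrow\sE_\vartheta(R)$ completes the proof in all three cases. \qed

\begin{remark}[Value of a certificate]\label{rem:value}
Inequality \eqref{eq:lowerw} holds for every $(R',E')\in\cK$ with $R'>0$. Comparing it with \eqref{eq:upper} shows that $\theta R'-E'$ is at most the value of any certificate of order $\theta$. By Lemma \ref{lem:witness}, this value is the maximum of $\theta R'-E'$ over such types. So all certificates of order $\theta$ have value $\Lambda(\theta)$, and $\Lambda$ is convex.
\end{remark}

\subsection{Proof of Theorem \ref{Thm:entropy}}\label{Sec:entropy-proof}
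\emph{Lower bounds.} Let $0<R<R^\star(E)$. Then $R<R_\infty$. Since $\sE_\infty$ is convex, $\sE_\infty(0)=0$ and $\sE_\infty(R^\star(E))\le E$, we also have $\sE_\infty(R)<E$. Step 1 above and Lemma \ref{lem:packing} give \eqref{eq:packing} with $\log N\ge e^{dR}$ and $\eta\ge5e^{-dE}$ for large $d$. The laws $Q_jW$ are $\eta/2$-separated. So are the functions $x\mapsto W_x(f_j)$, because $(Q_j-Q_0)W(f_j-f_k)\ge\eta$. Finally, the laws $Q_j$ and the tests
\[
T_j:=\tfrac12+\tfrac14\big(f_j-Q_0W(f_j)\big)
\]
form an identification code with advantage at least $\eta/4$. Hence all three lower limits are at least $R$.

\emph{Upper bounds.} Fix $\theta>0$, and put $\eta=e^{-dE}$ and $R=(E+\Lambda(\theta))/\theta$. By \eqref{eq:upper}, $\Delta_\infty(d,n)<\eta/6$ for some $n=e^{dR+o(d)}$. Lemma \ref{lem:count}(a) then gives $\log N(\eta/3,\cO_d)\le e^{dR+o(d)}$. The output laws of an identification code with advantage $\eta$ are $\eta$-separated, so $N_{\rm id}(d,\eta)\le N(\eta/3,\cO_d)$.

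It remains to treat $\cF_d$. A class $\cF$ is said to $\delta$-shatter $x_1,\dots,x_k$ if there are levels $t_l$ such that, for every sign vector $s$, some $G\in\cF$ satisfies $s_l(G(x_l)-t_l)\ge\delta$ for all $l$. We use the following result of \cite{ABCH}. There is a universal $C_0$ such that any class $\cF$ of $[-1,1]$-valued functions on $M$ points satisfies
\begin{equation}\label{eq:ABCH}
\log N(\eta,\cF)\le C_0(k+1)\log^2(C_0M/\eta),
\end{equation}
where $k$ is the largest size of an $(\eta/C_0)$-shattered set.

Suppose that $\cF_d$ $\delta$-shatters $x_1,\dots,x_k$ with $k\ge8$. For $u\in\RR^k$, subtracting the two functions that realize the signs of $u$ and of $-u$ shows that
\[
\Big\|\sum_lu_lW_{x_l}\Big\|_1\ge\delta\sum_l|u_l|.
\]
If $\theta\le1/2$, take $u$ to be random signs and use \eqref{eq:type}. If $\theta>1/2$, take $u$ to be a vertex of $V\cap[-1,1]^k$ and use Lemma \ref{lem:subspace}. In both cases $\delta\le K_\theta k^{-\theta}e^{d\Lambda}$. So $k\le e^{dR+o(d)}$ when $\delta$ is a constant multiple of $\eta$.

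For a finite channel, apply \eqref{eq:ABCH} with $M=|\cX|^d$. For the Gaussian channel, the members of $\cF_d$ are $1$-Lipschitz. It thus suffices to apply \eqref{eq:ABCH} at a constant multiple of the scale $\eta$ on an $\eta/8$-net of $\cA_d$, for which $\log M=O(d^2)$. Either way, $\log N(\eta,\cF_d)\le e^{dR+o(d)}$. Optimizing over $\theta$ finishes the proof. \qed

\subsection{Proof of Corollary \ref{cor:dev}}
Changing one sample changes $\TV(\hat\mu_n*\gamma_\sigma,\mu*\gamma_\sigma)$ by at most $1/n$. The first claim follows from \eqref{eq:iid} and the bounded differences inequality. For probability densities $f_1,f_2,f_3$, the bound $|f_1^\beta-f_2^\beta|\le|f_1-f_2|^\beta$ and H\"older's inequality give $|\int(f_1^\beta-f_2^\beta)f_3^{1-\beta}|\le(\int|f_1-f_2|)^\beta$. This yields the second claim. \qed

\subsection{Proof of Proposition \ref{prop:wiretap}}
A list of $2M$ codewords can be halved so that the output law of each half is within $K_\theta\log(2M)M^{-\theta}e^{d\Lambda}$ of that of the list. For $\theta>1/2$, apply \eqref{eq:round} to $z=(\frac12,\dots,\frac12)$. For $\theta\le1/2$, pair up the codewords, split each pair at random and use \eqref{eq:type}. In both cases the errors of the two halves are negatives of each other. Halve recursively $k$ times. The error of a final bin is at most the sum of these bounds over $M=n,2n,4n,\dots$, which has the stated form. \qed

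\section{Proofs of Lemmas}\label{Sec:lemmas}
\subsection{Proof of Lemma \ref{lem:cert}}
\textbf{Finite channels.} Take $\lambda=0$. For $\theta\le1/2$, the function
\[
(P,\nu)\mapsto\sum_{x,y}P(x)W_x(y)^\alpha\nu(y)^{1-\alpha}
\]
is linear in $P$ and convex in $\nu$. Its maximum over $P$ tends to infinity as $\nu$ approaches the boundary, because no column of $W$ is zero. Hence it has a saddle point with $\nu$ of full support and value $e^{\alpha\Lambda(\theta)}$. Optimality in $P$ is the first condition in \eqref{eq:certlow}, with equality on $\spt P$. Stationarity in $\nu$ is the second.

Let $\theta>1/2$ and $q:=1/\theta<2$. Regard the $W_x$ as column vectors and $\nu$ as a diagonal matrix. Put
\[
\Sigma:=\sum_xP(x)W_xW_x^\top,\qquad\Phi(\Sigma,\nu):=\tr\big(\nu^{-\frac12}\Sigma\,\nu^{-\frac12}\big)^{\frac q2}.
\]
Then $\Phi$ is the $q$-th power of the norm in \eqref{eq:Lambda}, and $\Sigma$ ranges over a compact convex set. Since $\Phi$ is strictly concave in $\Sigma$, it has a unique maximizer $\Sigma_\nu$, which depends continuously on $\nu$.

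The range of $\Sigma_\nu$ contains every $W_x$. Otherwise, moving mass $t$ to a missing $x$ would create a new eigenvalue of order $t$. This adds order $t^{q/2}$ to $\Phi$, while the other eigenvalues lose only $O(t)$. On the matrices $\Sigma$ with this full range, $\Phi$ is jointly smooth.

The function $\Psi(\nu):=\Phi(\Sigma_\nu,\nu)$ tends to infinity at the boundary of the simplex, so it has an interior minimizer $\nu$. As $\nu'\to\nu$,
\[
0\le\Psi(\nu')-\Psi(\nu)\le\Phi(\Sigma_{\nu'},\nu')-\Phi(\Sigma_{\nu'},\nu)=\nabla_\nu\Phi(\Sigma_\nu,\nu)\cdot(\nu'-\nu)+o(|\nu'-\nu|).
\]
Thus $\partial\Phi/\partial\nu(y)$ at $(\Sigma_\nu,\nu)$ does not depend on $y$.

Let $P$ induce $\Sigma_\nu$. Write $\nu^{-1/2}\Sigma_\nu\nu^{-1/2}=\sum_is_i^2e_ie_i^\top$ with $s_i>0$ and orthonormal $e_i$, and define
\[
\psi_i:=\nu^{-\frac12}e_i,\qquad\phi_i(x):=W_x(\psi_i)/s_i,\qquad p_i:=s_i^q/\Phi.
\]
The $\psi_i$ are orthonormal in $L^2(\nu)$, and the $\phi_i$ are orthonormal in $L^2(P)$. The full range gives $h_x=\sum_is_i\phi_i(x)\psi_i$ for every $x$, and $s_i=e^{\Lambda(\theta)}p_i^\theta$. Differentiation yields
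\[
\frac{\partial\Phi}{\partial P(x)}=\frac{q\Phi}2\sum_ip_i\phi_i(x)^2,\qquad\frac{\partial\Phi}{\partial\nu(y)}=-\frac{q\Phi}2\sum_ip_i\psi_i(y)^2.
\]
The first sum attains its maximum at every point of $\spt P$ and has $P$-mean one. The second is constant and has $\nu$-mean one. This proves \eqref{eq:certhigh}.

Finally, let $\varrho=\rank W$. For uniform $P$ and any $\nu$, the $\varrho$ non-zero singular values in \eqref{eq:Lambda} are bounded below by a positive constant. For uniform $\nu$ and any $P$, there are at most $\varrho$ of them and they are bounded above. Hence $\Lambda(\theta)=\theta\log\varrho+O(1)$.

\medskip\noindent
\textbf{The Gaussian channel.} Take $P=N(0,S)$ and $\nu=N(0,v)$, with $v$ from Definition \ref{def:gauss}. For $\theta\le1/2$, put $\lambda:=\alpha\theta/(2(v-\theta))$. Completing the square gives
\begin{equation}\label{eq:tilt}
h_x^\alpha\,\nu=e^{\alpha\Lambda(\theta)+\lambda c(x)}\,N\Big(\frac{vx}{v-\theta},\frac{v(1-\theta)}{v-\theta}\Big).
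\end{equation}
This proves the first part of \eqref{eq:certlow}, with equality. Mixing the normal laws in \eqref{eq:tilt} over $x\sim P$ gives a centered Gaussian with variance
\[
\frac{Sv^2}{(v-\theta)^2}+\frac{v(1-\theta)}{v-\theta}=v,
\]
which proves the second part.

For $\theta>1/2$, the definitions say that $\kappa\coth b=2v-1$ and $\kappa^2=4Sv\sinh^2b$. Hence
\[
4Sv=(2v-1)^2-\kappa^2\le4v(v-1),
\]
and $\lambda:=(v-1)/S-1$ is non-negative. With $\beta_1:=\sqrt{\kappa/(2S)}$ and $\beta_2:=\sqrt{\kappa/(2v)}$, we have
\begin{equation}\label{eq:match}
\beta_1\beta_2=\sinh b,\qquad\beta_1^2\coth b=1+\frac1{2S}+\lambda,\qquad\beta_2^2\coth b=1-\frac1{2v}.
\end{equation}
Let $H_i$, $i\ge0$, be the orthonormal Hermite functions in $L^2(\RR)$. Mehler's formula states that
\begin{equation}\label{eq:mehler}
\sum_ie^{-b(i+\frac12)}H_i(\xi)H_i(\zeta)=\frac1{\sqrt{2\pi\sinh b}}\exp\Big(-\frac{(\xi^2+\zeta^2)\cosh b-2\xi\zeta}{2\sinh b}\Big).
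\end{equation}
Identifying measures with their densities, define
\[
\phi_i(x):=\sqrt{\frac{\beta_1}{m(x)}}H_i(\beta_1x),\quad\psi_i(y):=\sqrt{\frac{\beta_2}{\nu(y)}}H_i(\beta_2y),\quad p_i:=2\sinh\Big(\frac b{2\theta}\Big)e^{-\frac b\theta(i+\frac12)}.
\]
By \eqref{eq:match} and \eqref{eq:mehler},
\[
h_x(y)=(v/S)^{\frac14}e^{\frac{\lambda S}2}\sum_ie^{-b(i+\frac12)}\phi_i(x)\psi_i(y)=e^{\Lambda(\theta)}\sum_ip_i^\theta\phi_i(x)\psi_i(y).
\]
Formula \eqref{eq:mehler} with $b/\theta$ in place of $b$ shows that $\sum_ip_iH_i^2$ is the density of $N(0,\kappa/2)$. Therefore $\sum_ip_i\phi_i^2=P/m=e^{\lambda c}$ and $\sum_ip_i\psi_i^2=1$, as required.

As $\theta\to\infty$, we have $b/\theta\to0$. Otherwise $\kappa$ would stay bounded while $b\to\infty$ along a subsequence, contradicting \eqref{eq:b}. Since $v\ge1+S$, it follows that $\Lambda(\theta)/\theta\ge-\log(2\sinh\frac b{2\theta})\to\infty$. \qed

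\subsection{Proof of Lemma \ref{lem:subspace}}
Let $k:=\lfloor M/8\rfloor\ge M/16$ and $J:=\{i:p_i\ge1/k\}$, so that $|J|\le k$. Let $\bar h_x$ be the part of the expansion \eqref{eq:high} with $i\notin J$. Since $2\theta>1$,
\[
\norm{\bar h_x}_{L^2(\nu)}^2=e^{2d\Lambda}\sum_{i\notin J}p_i^{2\theta-1}\,p_i\phi_i(x)^2\le k^{1-2\theta}e^{2d\Lambda}.
\]
The map $u\mapsto\sum_lu_l\bar h_{x_l}$ from $\RR^M$ to $L^2(\nu)$ thus has squared Hilbert--Schmidt norm at most $Mk^{1-2\theta}e^{2d\Lambda}$. Its $(k+1)$-th singular value is at most $\sqrt M\,k^{-\theta}e^{d\Lambda}$.

Let $V$ consist of the vectors $u$ that are orthogonal to the first $k$ right singular vectors and satisfy $\sum_lu_l=0$ and $\sum_lu_l\phi_i(x_l)=0$ for $i\in J$. Its codimension is at most $2k+1\le M/2$. For $u\in V$ we have $\sum_lu_lh_{x_l}=\sum_lu_l\bar h_{x_l}$. Bounding the $L^1(\nu)$ norm by the $L^2(\nu)$ norm proves the claim. \qed

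\subsection{Proof of Lemma \ref{lem:witness}}
Given two witnesses, split the coordinates into blocks of lengths $\lfloor td\rfloor$ and $d-\lfloor td\rfloor$. Take the product of the two laws and the product of the two functions. The inputs remain admissible, and all quantities in \eqref{eq:W1}--\eqref{eq:W3} multiply. Hence $\cK$ is convex.

Fix a certificate, and let $D:=\{x\in\spt P:-d^{2/3}\le c(x)\le0\}\subseteq\cA_d$. By the central limit theorem, $P(D)\ge1/3$ for large $d$; for finite channels $P(D)=1$. Take $\mu:=P(\cdot\,|\,D)$. Then $\mu\le3P$ and $\mu\le3m$.

\emph{The case $\theta\le1/2$.} For a single letter, set
\[
j(x,y):=\alpha\log h_x(y)-\alpha\Lambda-\lambda c(x),\qquad\tilde W_x:=e^{j(x,\cdot)}\nu.
\]
By \eqref{eq:certlow}, $\tilde W$ is a channel on $\spt P$, and $\int e^{j(x,y)}P(dx)=1$ for all $y$. Let $R=R_\theta$ be the mean of $j$ under $P(dx)\tilde W_x(dy)$, and let $E=E_\theta:=\theta R-\Lambda$. The number $R$ is the mutual information of this joint law. It is at most $\log|\cX|$ for a finite channel, and equals $\frac12\log\frac{v-\theta}{1-\theta}$ in \eqref{eq:tilt}. So it is bounded as $\theta\downarrow0$.

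Extend $j$ additively to $d$ letters. Let $g(x,y)=g_x(y)$ be the indicator of the event that $x\in D$ and $|j(x,y)-dR|\le d^{2/3}$. Since $g\le e^{j-dR+d^{2/3}}$,
\begin{equation}\label{eq:marg}
\sup_y\EE\,g(X,y)\le e^{-dR+o(d)},\qquad\sup_x\nu(g_x)\le e^{-dR+o(d)}.
\end{equation}
The first bound is \eqref{eq:W1}. Where $g=1$, we have
\[
\frac{dW_x}{d\tilde W_x}=e^{d\Lambda-\theta j+\lambda c(x)/\alpha}=e^{-dE+o(d)}.
\]
Thus $F(x,x)=e^{-dE+o(d)}\tilde W_x(g_x)$ uniformly on $D$. By Chebyshev's inequality, $\EE\tilde W_X(g_X)\to1$, and \eqref{eq:W2} follows.

For \eqref{eq:W3}, H\"older's inequality gives
\[
F(x',x)^\alpha\le\nu(g_x)^{\alpha-1}\int h_{x'}^\alpha\,g_x\,d\nu.
\]
We use this twice, together with \eqref{eq:low}, \eqref{eq:marg} and $\alpha-1=\alpha\theta$. Replacing the last $g_x$ by $1$ gives $0\le F\le e^{-dE+o(d)}$. Averaging it over $x\sim\mu$ instead gives $\EE F(X',X)^\alpha\le e^{-dR-d\alpha E+o(d)}$. Since $\alpha\le2$, we may write $F^2=F^\alpha F^{2-\alpha}$ and obtain \eqref{eq:W3}.

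\emph{The case $\theta>1/2$.} Let $R=R_\theta$ be the entropy of the single-letter vector $(p_i)$, and let $E=E_\theta:=\theta R-\Lambda$. Let $T$ be the finite set of multi-indices with $|\log p_i+dR|\le d^{2/3}$. By Chebyshev's inequality, $\sum_{i\notin T}p_i\to0$. Define
\[
g(x,y):=\sum_{i\in T}p_i\phi_i(x)\psi_i(y).
\]
By \eqref{eq:certhigh}, \eqref{eq:high} and the Cauchy--Schwarz inequality, $|g|\le1$. Orthonormality in $L^2(m)$ gives
\[
\EE\,g(X,y)^2\le3\sum_{i\in T}p_i^2\psi_i(y)^2\le3\max_{i\in T}p_i,
\]
which is \eqref{eq:W1}. Put $s_i:=e^{d\Lambda}p_i^\theta$, so that $s_i=e^{-dE+o(d)}$ uniformly on $T$. Then
\[
F(x',x)=\sum_{i\in T}p_is_i\phi_i(x')\phi_i(x).
\]
It follows that $\EE F(X',X)^2\le9\sum_{i\in T}p_i^2s_i^2$, which gives \eqref{eq:W3}. It also follows that $0\le F(x,x)\le e^{-dE+o(d)}$. Finally, $\mu\ge e^{-\lambda d^{2/3}}m$ on $D$, and $(\sum_ip_i\phi_i^2)\,m=P$. Therefore
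\[
\EE F(X,X)\ge e^{-dE-o(d)}\int_D\sum_{i\in T}p_i\phi_i^2\,dm\ge e^{-dE-o(d)}\Big(P(D)-\sum_{i\notin T}p_i\Big).
\]
This proves \eqref{eq:W2}. \qed

\subsection{Proof of Lemma \ref{lem:packing}}
Since $R>0$, \eqref{eq:W3} shows that $|\EE F(X',X)|$ is exponentially smaller than $\EE F(X,X)$. We can therefore choose an integer $L=e^{dR-o(d)}$, a number $\epsilon=e^{-dE-o(d)}\le1$ and $A=e^{o(d)}\ge1$ such that
\begin{gather*}
\sup_y\EE\,g(X,y)^2\le1/L,\qquad\EE[F(X,X)-F(X',X)]\ge\epsilon,\\
\EE F(X,X)^2\le A\epsilon^2,\qquad\EE F(X',X)^2\le A\epsilon^2/L.
\end{gather*}
For large $d$ we have $L\ge512A$.

Draw $X_l,X_l'$, $1\le l\le L$, independently from $\mu$. For $s\in\{-1,1\}^L$, define
\[
Q_0:=\frac1{2L}\sum_l(\delta_{X_l}+\delta_{X_l'}),\quad Q_s:=Q_0+\frac1{2L}\sum_ls_l(\delta_{X_l}-\delta_{X'_l}),\quad G_s:=\sum_ls_l\,g(X_l,\cdot).
\]
Each $Q_s$ is a probability measure, and $|Q_s-Q_0|\le Q_0$. With the matrix $B_{lk}:=F(X_l,X_k)-F(X_l',X_k)$,
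\begin{equation}\label{eq:bilinear}
(Q_{s'}-Q_0)W(G_s)=\frac{\langle s',Bs\rangle}{2L}.
\end{equation}
Let $s$ be uniform and independent of the inputs. We check three properties.

(1) We have $\EE B_{ll}^2\le4A\epsilon^2$, and $\EE B_{lk}^2\le4A\epsilon^2/L$ for $l\ne k$. Hence $\EE\norm{B}_{S_2}^2\le8AL\epsilon^2$. By Markov's inequality, with probability at least $7/8$,
\begin{equation}\label{eq:good1}
|Bs|^2+|B^\top s|^2\le128AL\epsilon^2.
\end{equation}

(2) The mean of $\langle s,Bs\rangle$ is $\EE\tr B\ge L\epsilon$. The diagonal entries of $B$ are independent, so the variance of $\langle s,Bs\rangle$ is at most $2\EE\norm{B}_{S_2}^2$. By Chebyshev's inequality, with probability at least $1-64A/L\ge7/8$,
\begin{equation}\label{eq:good2}
\langle s,Bs\rangle\ge L\epsilon/2.
\end{equation}

(3) Let $\bar G_s$ be $G_s$ clipped to $[-\tau,\tau]$, where $\tau:=2+\log(512/\epsilon)$. Fix $l$, and draw $Y$ from $W_{X_l}$ or from $W_{X'_l}$. The $l$-th term of $G_s(Y)$ is at most $1$ in absolute value. Given $Y$, the other terms are independent, symmetric and bounded by $1$, and their total variance is at most $1$. Since $\cosh u\le1+u^2$ on $[-1,1]$, we get $\EE e^{|G_s(Y)|}\le2e^2$. Hence $\EE(|G_s(Y)|-\tau)_+\le2e^{2-\tau}=\epsilon/256$. By Markov's inequality, with probability at least $7/8$,
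\begin{equation}\label{eq:good3}
Q_0W(|G_s-\bar G_s|)\le\epsilon/32.
\end{equation}

Call $s$ good if \eqref{eq:good1}--\eqref{eq:good3} hold. Fix a realization of the inputs for which at least half of all $s$ are good. Say that $s'$ conflicts with $s$ if $|\langle s',Bs\rangle|$ or $|\langle s,Bs'\rangle|$ exceeds $L\epsilon/8$. By \eqref{eq:good1} and Hoeffding's inequality, a good $s$ conflicts with at most a fraction $4\exp(-2^{-14}L/A)$ of all sign vectors, itself included. Greedy selection thus gives
\[
N\ge\tfrac18\exp(2^{-14}L/A)
\]
good vectors, no two of which conflict. For these, put $f_s:=\bar G_s/\tau$. By \eqref{eq:bilinear}, \eqref{eq:good2} and \eqref{eq:good3},
\[
(Q_s-Q_0)W(f_s)\ge\frac1\tau\Big(\frac\epsilon4-\frac\epsilon{32}\Big),\qquad|(Q_{s'}-Q_0)W(f_s)|\le\frac1\tau\Big(\frac\epsilon{16}+\frac\epsilon{32}\Big)\quad(s'\ne s).
\]
This is \eqref{eq:packing} with $\eta=3\epsilon/(32\tau)=e^{-dE-o(d)}$. \qed

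\subsection{Proof of Lemma \ref{lem:count}}
(a) Let $\eta=e^{-ad}$. The weight vectors have an $\eta$-net in $\ell_1$ of size at most $(3/\eta)^n$. For a finite channel, each atom takes one of $|\cX|^d$ values. For the Gaussian channel, move each atom to an $\eta$-net of $\cA_d$ of size at most $(1+2\sqrt{dS}/\eta)^d$, and use $\norm{W_x-W_{x'}}_1\le|x-x'|$. In both cases, the entropy is $O(nd^2)$.

(b) We first find $x_0\in\cA_d$, a set $B_0\subseteq\cA_d$ and a function $\ell:\cY^d\to[0,1]$ such that
\begin{equation}\label{eq:expose}
W_x(\ell)-W_{x_0}(\ell)\ge\frac1{Kd}\,\mathbf 1\{x\notin B_0\}\qquad(x\in\cA_d).
\end{equation}
For a finite channel, choose a letter whose row is a vertex of the convex hull of the rows. There is a function $\cY\to[0,1]$ whose mean is strictly smallest under this row. Let $\ell$ be its average over the $d$ coordinates, let $x_0$ repeat the chosen letter, and put $B_0=\{x_0\}$.

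For the Gaussian channel, choose $x_0$ with $|x_0|^2=dS$. Put $B_0=\{x\in\cA_d:|x-x_0|\le1\}$ and $\ell(y)=\mathbf 1\{\langle y-x_0,x_0\rangle\le0\}$. Then $W_x(\ell)$ is the standard normal distribution function at $\langle x_0-x,x_0\rangle/|x_0|$. Since $\langle x_0-x,x_0\rangle\ge|x-x_0|^2/2$ on $\cA_d$, \eqref{eq:expose} holds.

By \eqref{eq:expose}, a codebook whose output law lies in $\cO_d(n,t)$ has at most $Kdtn$ codewords outside $B_0$. Its output law is therefore a convex combination of an element of $\cO_d(\lceil Kdtn\rceil)$ and an element of $\cO':=\{\pi W:\pi\in\cP(B_0)\}$. By (a), it suffices to show that $\log N(e^{-a'd},\cO')\le e^{o(d)}$ for every fixed $a'$. This is trivial for finite channels.

In the Gaussian case, expand $dW_x/dW_{x_0}$ in Hermite polynomials in $L^2(W_{x_0})$. Its component of degree $k$ has squared norm $|x-x_0|^{2k}/k!$, which is at most $1/k!$ on $B_0$. Hence the density of each element of $\cO'$ is within $(k!)^{-1/2}$ of a ball of radius $\sqrt e$ in a space of dimension $\binom{d+k}k$. For $k=\lceil d/\sqrt{\log d}\rceil$, this distance is superexponentially small in $d$, and the dimension is $e^{o(d)}$. The volumetric covering bound completes the proof. \qed

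\section{Concluding Remarks}
One convex function $\Lambda$ determines the worst-case error exponents of random, equally weighted and weighted codebooks. It also determines the covering entropy of the output laws and of the smoothed bounded functions, and the strong converse exponent of identification. For Gaussian smoothing, this gives the exact exponential dependence on dimension in total variation.

Two questions are not settled here. First, our converse concerns the worst input law. For one prescribed target, such as the product laws in \cite{HPW}, $\sE_\vartheta$ is achievable but need not be optimal. For the same reason, we do not claim that $\sE_1$ is the best leakage exponent over all wiretap codes. Second, we have not determined the exact exponents when the error itself is measured in R\'enyi divergence. For orders in $(0,1)$, Theorem \ref{Thm:main} and the standard comparisons with total variation place the exponent of the best codebook between $\sE_\vartheta$ and $2\sE_\vartheta$, for $\vartheta\in\{1,\infty\}$. Closing this gap appears to require certificates in which $\nu$ is tied to the target law.

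\end{document}
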